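# Pillay's theorem beyond d-minimality, and the Lie groups of tame expansions of the real field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero showed that a group definable in a d-minimal expansion of an ordered field has a unique definable Lie structure. We extend this to all noiseless definably complete fields, and show that noiselessness is necessary. For groups with $D_\Sigma$ multiplication, it suffices that no discrete subring is definable. We extend his structure theorems for groups and rings accordingly. Finally, we classify the connected Lie groups definable in d-minimal, or in noiseless, expansions of the real field.

## 1. Introduction

Throughout, $\mathcal K$ is a definably complete expansion of an ordered field $K$, and "definable" allows parameters.

The structure $\mathcal K$ is **noiseless** (or i-minimal) if every definable subset of $K$ has interior or is nowhere dense. It is **restrained** if it defines no discrete subring of $K$; over $\mathbb R$ this means that $\mathbb Z$ is not definable. The following implications are strict:
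$$\text{o-minimal}\Rightarrow\text{d-minimal}\Rightarrow\text{noiseless}\Rightarrow\text{restrained}.$$
A set is $D_\Sigma$ if it is the union of a definable increasing family $(X_t)_{t>0}$ of closed bounded sets. In a d-minimal structure every definable set is $D_\Sigma$.

### Previous results

Pillay [Pi] put a definable manifold structure on o-minimal groups. Building on Wencel [We], Fornasiero [F1] proved that groups and rings definable in d-minimal fields have unique definable $C^k$ structures. Extending [OPP, PPS], he deduced the following.

- Definably connected abelian groups are divisible.
- Definably connected, centerless, semisimple groups are semialgebraic.
- Rings of positive dimension without zero divisors are $K$, $K(\sqrt{-1})$ or the quaternions.
- A unital ring is the product of a $K$-algebra and a discrete ring.

Fujita [Fu] studied $C^k$ groups further, again under d-minimality. The analogous theorems for 1-h-minimal fields [AH] and t-minimal theories [Jo] require infinite definable unary sets to have interior. To my knowledge, d-minimality is the weakest of the standard tameness conditions on ordered fields under which the theorem was known.

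Conversano, Onshuus and Post [COP] classified the Lie groups that have an o-minimal copy. Fornasiero asked whether every connected Lie group has a d-minimal copy. Conversano and Mamino [CM] gave a counterexample, but did not determine which groups do.

### New results

We treat two settings together:

- **(N)** $\mathcal K$ is noiseless, and *admissible* means definable.
- **(R)** $\mathcal K$ is restrained, and *admissible* means $D_\Sigma$.

Each contains the d-minimal case. A map is admissible if its graph is, and a group or ring is admissible if its operations are. We say that **(S)** holds if we are in (R), or in (N) with definable Skolem functions.

The **rank** $\operatorname{rk}X$ is the largest $d$ such that an open box of $K^d$ has a definable continuous injection into $X$. Under (S), the rank of an admissible set is its usual dimension (Lemma 1). I do not know whether this holds in every noiseless structure.

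A $d$-dimensional **$C^k$ Lie structure** on a group is a $C^k$ manifold structure in which the group operations are $C^k$, and whose charts are admissible injections from open boxes of $K^d$.

**Theorem A.** *Assume (N) or (R). Let $G\subseteq K^n$ be an admissible group of rank $d$, and let $1\le k<\infty$.*

1. *$G$ has a unique $d$-dimensional $C^k$ Lie structure. The left translates of one chart form an atlas. Uniqueness also holds in class $C^0$.*
2. *Every admissible map from an open subset of $K^m$ to $G$ is $C^k$ on a dense open set. Admissible homomorphisms between admissible groups are $C^k$.*
3. *The inclusion $G\to K^n$ is a $C^k$ immersion on a definable dense open subset of $G$.*
4. *In (N) with definable Skolem functions, $G$ is covered by $d+1$ left translates of any given definable dense open subset.*

*Conversely, if $\mathcal K$ is not noiseless, some definable group has no Lie structure as in (1) and (3). If $K=\mathbb R$ and $\mathcal K$ is not restrained, some $D_\Sigma$ group has none.*

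Part (4) recovers Fornasiero's finite atlas in the d-minimal case. In general no finite atlas exists (see the end of §4). From now on, topological notions in an admissible group refer to its Lie structure.

**Theorem B.** *Assume (N) or (R).*

1. *A definably connected admissible abelian group is divisible.*
2. *Let $G$ be an admissible group whose definable abelian normal subgroups are all discrete. Then its Lie algebra is semisimple, $\ker\operatorname{Ad}$ is discrete, and $\operatorname{Ad}(G)$ is semialgebraic. If $G$ is definably connected, $\ker\operatorname{Ad}$ is its center.*
3. *Let $R$ be an admissible ring, not necessarily associative or unital. Its multiplication is $C^k$. There are an admissible ideal $A$, definably isomorphic to a finite-dimensional $K$-algebra, and a neighborhood $U$ of $0$, such that $RU\cup UR\subseteq A$. Moreover:*
   - *(a) If $\operatorname{rk}R\ge1$ and $R$ has no zero divisors, then $R=A$. If $R$ is also associative, it is definably isomorphic to $K$, $K(\sqrt{-1})$ or the quaternions over $K$.*
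   - *(b) If $R$ is unital, then $A$ is open and definably connected. If $R$ is also associative and (S) holds, then $R=A\times D$ for a definable discrete ring $D$.*

The last theorem needs some notation. Let $G$ be a connected real Lie group with Lie algebra $\mathfrak g$. Put $H=\operatorname{Ad}(G)$, and let $L$ be the Euclidean identity component of the Zariski closure of $H$ in $\operatorname{GL}(\mathfrak g)$. As recalled in §5, there is a semialgebraic surjective homomorphism
$$\pi:L\to P=\mathbb R^a\times\mathbb R_{>0}^b\times\mathbb T^c,\qquad \ker\pi=[H,H],$$
where $\mathbb T$ is the unit circle. Fix any such $\pi$. Identify the Lie algebra of $P$ with $\mathbb R^a\oplus\mathbb R^b\oplus\mathbb R^c$, with exponential $(x,y,z)\mapsto(x,e^y,e^{iz})$. Let $\mathfrak w$ be the Lie algebra of $\pi(H)$. Consider two conditions:

- **(I)** $\mathfrak w=\mathfrak w_1\oplus\mathfrak w_2$, where $\mathfrak w_1\subseteq\mathbb R^a\oplus\mathbb R^b$ and $\mathfrak w_2$ is spanned by vectors in $\mathbb Q^c$.
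- **(II)** $\mathfrak w=\mathfrak w_1\oplus\mathfrak w_2$, where $\mathfrak w_1\subseteq\mathbb R^a$ and, for some $\omega>0$, $\mathfrak w_2$ is spanned by vectors in $\mathbb Q^b\oplus\omega\mathbb Q^c$.

**Theorem C.** *For a connected real Lie group $G$, the following are equivalent.*

1. *$G$ is Lie isomorphic to a group definable in a d-minimal expansion of the real field.*
2. *$G$ is Lie isomorphic to a group definable in a noiseless expansion of the real field.*
3. *$G$ is Lie isomorphic to a $D_\Sigma$ group in an expansion of the real field that does not define $\mathbb Z$.*
4. *The Lie algebra of the largest central torus of $G$ meets $[\mathfrak g,\mathfrak g]$ trivially, and (I) or (II) holds.*

The proof in [F1] uses generic points and a finite decomposition of $G$ into manifolds. A noiseless structure can define the product of a line and a Cantor set, which is nowhere a manifold. We instead study smooth maps *into* $G$ of maximal rank. This idea is modeled on the classical Lie structure on an arbitrary subgroup of a Lie group [Bo, III.4.5].

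## 2. Preliminaries

We use elementary calculus for definable maps in $\mathcal K$ [M1, Se]. Boxes are definably connected, and continuous definable images of closed bounded sets are closed and bounded. The mean value, Taylor, inverse function and implicit function theorems hold, and hence so does the constant rank theorem.

Call a set *meager* if it is contained in the union of a definable increasing family of nowhere dense sets. We need four known facts.

- **(F1)** No nonempty open subset of $K^n$ is meager ([H2]; see [F2, §2]).
- **(F2)** If $\mathcal K$ is restrained, meager subsets of $K^n$ are nowhere dense [FH, Lemma 49].
- **(F3)** If $\mathcal K$ is restrained, a continuous definable function on an open subset of $K^n$ is $C^k$ on a dense open set [FH, Lemma 51].
- **(F4)** If $\mathcal K$ is noiseless, then it is restrained, every definable subset of $K^n$ has interior or is nowhere dense, and every definable function on an open set is continuous on a dense open set ([F2, §3]; over $\mathbb R$, see [M2]).

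Admissible sets include all locally closed definable sets. They are closed under finite unions, finite intersections, products and projections. Hence admissibility is preserved by composition, images, preimages and inversion of injections.

**Lemma 1.** *Assume (N) or (R).*

*(a) An admissible subset of $K^n$ has interior or is nowhere dense.*

*(b) An admissible map from an open subset of $K^m$ to $K^n$ is $C^k$ on a dense open set. If it is injective, it is an immersion on a dense open set.*

*(c) Assume (S). If $X\subseteq K^m\times K^n$ is admissible and its projection to $K^m$ has interior, then $X$ contains the graph of a continuous definable map on an open box of $K^m$.*

*Proof.* (a) In (N), use (F4). In (R), a $D_\Sigma$ set without interior is meager, so (F2) applies.

(b) In (R), write the graph as $\bigcup_tX_t$. By (F1), every box in the domain contains a smaller box lying in the projection of one $X_t$. There the map is bounded with closed graph, hence continuous. In (N), continuity on a dense open set is (F4). Now apply (F3). The rank of a $C^1$ map is locally constant on a dense open set, and there an injective map is an immersion.

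(c) In (N), use a Skolem function and (b). In (R), by (F1) we may assume that $X$ is closed and bounded and projects onto a closed box. Let $s_1(x)$ be the least first coordinate of a point of the fiber $X_x$. This function is bounded and lower semicontinuous.

Given an open box $O$ and $\varepsilon>0$, lower semicontinuity gives a smaller box on which $s_1>\sup_O s_1-\varepsilon$. So the set where $s_1$ has oscillation at least $2\varepsilon$ is nowhere dense. By (F2), $s_1$ is continuous on some closed box with interior. Restrict $X$ to that box, impose $y_1=s_1(x)$, and repeat with the remaining coordinates. ∎

Let $\dim X$ be the largest $d$ such that some coordinate projection of $X$ to $K^d$ has interior. Part (b) gives $\operatorname{rk}X\le\dim X$, and (c) gives equality for admissible $X$ under (S).

**Lemma 2.** *Every admissible subgroup of $(K^n,+)$ is a linear subspace. Hence admissible homomorphisms $K^m\to K^n$ are linear.*

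*Proof.* By intersecting with lines, it suffices to show that a nonzero admissible subgroup $S$ of $K$ equals $K$. Let $a=\inf S^{>0}$. If $a>0$, then $a\in S$, and definable induction shows that $a^{-1}S$ is a discrete subring [FH, §3]. This is excluded. So $a=0$, and definable completeness makes $S$ dense. By Lemma 1(a), $S$ is open, hence closed, so $S=K$. For the last assertion, consider the graph. ∎

## 3. Proof of Theorem A

Fix an admissible group $G\subseteq K^n$ of rank $d$.

**Lemma 3.** *Let $f:W\to G$ and $\psi:B\to G$ be admissible, where $W\subseteq K^m$ and $B\subseteq K^d$ are open boxes and $\psi$ is injective. There are $(w_0,x_0)\in W\times B$ and a definable $C^k$ map $h$ into $B$, defined near $(w_0,x_0)$, such that*
$$f(w)\psi(x)=f(w_0)\psi(h(w,x)),\qquad h(w_0,x)=x.$$
*If $f$ is injective, we can also arrange that $\partial_wh(w_0,x_0)$ is injective.*

*Proof.* Regard $F(w,x)=f(w)\psi(x)$ as a map into $K^n$. By Lemma 1(b), we may shrink the boxes so that $F$ is $C^k$. Its rank is at most $d$ everywhere, since otherwise it would be injective on a small $(d+1)$-dimensional box.

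Each $F(w,\cdot)$ is injective, so $\partial_xF$ has rank $d$ on a dense open set. If $f$ is injective, $\partial_wF$ is likewise injective on a dense open set. Choose $(w_0,x_0)$ in the first set, and also in the second if $f$ is injective.

Near this point $F$ has constant rank $d$, so it takes values in a $d$-dimensional $C^k$ submanifold. The map $F(w_0,\cdot)$ is a local diffeomorphism onto that submanifold. Put $h=F(w_0,\cdot)^{-1}\circ F$. ∎

**Step 1: a local group.** Choose an admissible injection $\psi$ from a box of $K^d$ into $G$, and apply Lemma 3 with $f=\psi$. Define
$$\phi(v)=\psi(w_0)^{-1}\psi(w_0+v),\qquad \bar h(v,x)=h(w_0+v,x).$$
Then $\phi$ is an admissible injection, $\phi(0)=e$, and $\phi(v)\psi(x)=\psi(\bar h(v,x))$.

The map $\eta=\bar h(\cdot,x_0)$ is a local diffeomorphism at $0$. By the implicit function theorem there is a $C^k$ map $r$ with $r(0)=x_0$ and $\bar h(v,r(v))=x_0$. Thus $\phi(v)^{-1}\psi(x_0)=\psi(r(v))$. For small $u,v$, put $q(u,v)=\eta^{-1}(\bar h(u,r(v)))$. Then
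$$\phi(u)\phi(v)^{-1}\psi(x_0)=\psi(\bar h(u,r(v)))=\phi(q(u,v))\psi(x_0).$$
With $m(u,v)=q(u,q(0,v))$, we obtain definable $C^k$ maps near $(0,0)$ satisfying
$$\phi(u)\phi(v)^{-1}=\phi(q(u,v)),\qquad \phi(u)\phi(v)=\phi(m(u,v)).$$
Fix an open box $B_0\ni0$ so small that $q(u,v)$, $m(u,v)$ and $m(q(u,v),w)$ are defined for all $u,v,w\in B_0$. Put $U=\phi(B_0)$.

**Step 2: maps into $G$.** Let $f:W\to G$ be admissible, with $W$ an open box. Apply Lemma 3 with $\psi=\phi|_{B_0}$. Near some $w_0\in W$ we get
$$f(w)=f(w_0)\,\phi(u(w)),\qquad u(w)=q(h(w,x_0),x_0). \tag{1}$$
Here $u$ is $C^k$ and $u(w_0)=0$.

**Step 3: conjugation.** Let $\alpha$ be an inner automorphism of $G$. Apply (1) to $f=\alpha\circ\phi|_{B_0}$, and substitute $w=m(w_0,v)$. Since $f(w)=f(w_0)\alpha(\phi(v))$, we get
$$\alpha(\phi(v))=\phi\bigl(u(m(w_0,v))\bigr)\quad\text{for }v\text{ near }0. \tag{2}$$

**Step 4: the atlas.** Take the charts $g\phi|_{B_0}$ for $g\in G$. If $g\phi(x)=g'\phi(y)$ with $x,y\in B_0$, then for all $v\in B_0$,
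$$g\phi(v)=g'\phi\bigl(m(q(y,x),v)\bigr).$$
Since $\phi$ is injective, the transition maps have open domains and are $C^k$. Next,
$$g\phi(x)\,\bigl(g'\phi(y)\bigr)^{-1}=gg'^{-1}\cdot g'\phi(q(x,y))g'^{-1}.$$
By (2), division is therefore $C^k$ near every $(g,g')$. The resulting topological group is $T_1$, hence Hausdorff. This proves existence.

**Parts (2) and (3).** Applying (1) in every subbox shows that admissible maps into $G$ are $C^k$ on a dense open set. In particular, an admissible homomorphism is $C^k$ near one point, and by translation it is $C^k$ everywhere. Part (3) is Lemma 1(b) applied to each chart. The set of points near which the inclusion is a $C^k$ immersion is definable, because the atlas is a definable family.

**Uniqueness.** Let $\psi$ be a chart of another $d$-dimensional Lie structure, of class $C^j$ with $0\le j\le k$. By (2), $\psi$ is $C^k$ for our structure on some box. Being injective, it is a local diffeomorphism somewhere. So the two $C^j$ structures agree on a nonempty set that is open in both. By translation they agree everywhere.

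**Part (4).** Let $V$ be definable, dense and open. If $d=0$, then $V=G$, so assume $d\ge1$. Suppose no $d+1$ left translates of $V$ cover $G$. Then there is a definable function $x(\bar g)$ of $\bar g=(g_0,\dots,g_d)\in U^{d+1}$ with $g_ix(\bar g)\notin V$ for all $i$. Restrict to an open set where $x$ is $C^1$.

Each map $\bar g\mapsto g_ix(\bar g)$ misses the dense set $V$, so it has rank at most $d-1$. Hence $\bar g\mapsto(g_ix(\bar g))_i$ has rank at most $(d+1)(d-1)=d^2-1$. But its differential is injective on the kernel of the differential of $x$, which has dimension at least $d^2$. This is a contradiction.

To recover Fornasiero's finite atlas, let $\mathcal K$ be d-minimal. Then $\mathcal K$ has definable Skolem functions, and $G$ is a finite union of embedded $C^k$ manifolds $C_i$ of dimension at most $d$ [F2]. Let $V_i$ be the interior in $G$ of the intersection of $C_i$ with the set in (3). Each $V_i$ is diffeomorphic, by inclusion, to an open subset of $C_i$. The union of the $V_i$ is dense by Lemma 1(a), so (4) applies to it.

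**The converses.** Suppose a group $(K,\oplus)$ has a one-dimensional Lie structure satisfying (3), say with $k=3$, on a dense open set $V$. Then $V$ is open in $K$, and the Lie structure agrees with the usual structure on $V$. Hence $\oplus$ is continuous, in the usual sense, on the nonempty open set $\{(x,y)\in V^2:x\oplus y\in V\}$.

If $\mathcal K$ is not noiseless, it defines a dense and codense subset $X$ of $K_{>0}$. Put $\sigma(x)=-x$ if $|x|\in X$, and $\sigma(x)=x$ otherwise. Define $x\oplus y=\sigma^{-1}(\sigma x+\sigma y)$. Near a point with $xy\neq0$, the function $|x\oplus y|$ has both $|x+y|$ and $|x-y|$ as limit values. So $\oplus$ is continuous on no nonempty open set.

If $K=\mathbb R$ and $\mathbb Z$ is definable, then all closed sets are definable. Define $\oplus$ by the same formula, with $\sigma$ a homeomorphism of $\mathbb R$ that is $C^1$ on no interval. This group is $D_\Sigma$. Given a Lie structure as above, $\sigma$ would be a homomorphism to $(\mathbb R,+)$ that is continuous on $V$. It would then be $C^1$ for the Lie structure, hence $C^1$ on $V$ in the usual sense. This is a contradiction. ∎

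## 4. Proof of Theorem B

Take $k\ge3$; by uniqueness, the Lie structures for different $k$ are compatible. The Lie algebra $\mathfrak g$ and the maps $\operatorname{Ad}$ and $\operatorname{ad}=d_e\operatorname{Ad}$ are defined as usual. The use of $\operatorname{Ad}$ and of the map $\mu$ below follows [OPP, PPS, F1].

**Lemma 4.** *(a) Two admissible endomorphisms of $G$ with the same differential at $e$ agree on $U$.*

*(b) If $\alpha:I\times G\to G$ is admissible and every $\alpha_p=\alpha(p,\cdot)$ is an endomorphism, then $p\mapsto d_e\alpha_p$ is admissible. In particular, $\operatorname{Ad}$ is admissible.*

*Proof.* (a) Call the endomorphisms $\alpha,\beta$, and put $\gamma(x)=\alpha(x)\beta(x)^{-1}$. Then $d_e\gamma=0$ and $\gamma(xy)=\alpha(x)\gamma(y)\beta(x)^{-1}$. So the differential of $\gamma$ vanishes everywhere, and $\gamma$ is constant on the definably connected set $U$.

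(b) Only (R) needs an argument. Take a closed box neighborhood $Q\subseteq B_0$ of $0$, and write
$$\{(p,v,w)\in I\times Q^2:\alpha_p(\phi(v))=\phi(w)\}=\bigcup_tY_t$$
with $Y_t$ closed, bounded and increasing. Put
$$Y'_t=\{(p,q(v,v'),q(w,w')):(p,v,w),(p,v',w')\in Y_t\}.$$
These sets are closed and bounded, and their elements still satisfy $\alpha_p(\phi(v))=\phi(w)$.

Fix $p$. By continuity of $\alpha_p$ and (F1), the projection of the fiber $(Y_t)_p$ to the $v$-coordinates has interior for large $t$. The corresponding projection of $(Y'_t)_p$ is then a neighborhood of $0$.

Let $\Gamma_t$ be the set of pairs $(p,J)$, where $J$ is a $d\times d$ matrix with $|J|\le t$, such that
$$\forall v\ \Bigl(|v|\le1/t\ \Rightarrow\ \exists w\ \bigl((p,v,w)\in Y'_t\ \text{and}\ |w-Jv|\le t|v|^2\bigr)\Bigr).$$
The sets $\Gamma_t$ are closed, bounded and increasing. By Taylor's theorem their union is the graph of $p\mapsto d_e\alpha_p$. ∎

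**Part (1).** The map $x\mapsto nx$ has differential $n\cdot\mathrm{id}$ at $0$. Its image is thus a definable open subgroup, hence all of $G$.

**Part (2).** Put $Z=\ker\operatorname{Ad}$. By Lemma 4(a), $Z$ centralizes $U$. So $Z\cap U$ lies in the center of $Z$, which is discrete by hypothesis. Hence $Z$ is discrete. Each element of $Z$ has open centralizer, so $Z$ is the center of $G$ when $G$ is definably connected.

Suppose $\mathfrak g$ is not semisimple. Let $\mathfrak a$ be the last nonzero term of the derived series of its radical. Let $N$ be the kernel of the homomorphism
$$G\to\operatorname{GL}(\mathfrak a)\times\operatorname{GL}(\mathfrak g/\mathfrak a)$$
induced by $\operatorname{Ad}$. The differential of this homomorphism kills $\mathfrak a$. By the constant rank theorem, $e$ has a nondiscrete, definably connected neighborhood $U'$ in $N$.

The group $\operatorname{Ad}(N)$ is abelian, because it acts trivially on $\mathfrak a$ and on $\mathfrak g/\mathfrak a$. So for $g\in N$, the continuous map $x\mapsto[g,x]$ sends $U'$ into the discrete group $Z$, and is therefore constant. The center of $N$ thus contains $U'$, contrary to the hypothesis.

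So $\mathfrak g$ is semisimple, and $\operatorname{ad}$ is an isomorphism onto the Lie algebra of $\operatorname{Aut}(\mathfrak g)$. Hence $\operatorname{Ad}(G)$ is a definable clopen subgroup of $\operatorname{Aut}(\mathfrak g)$. The finitely many semialgebraic components of $\operatorname{Aut}(\mathfrak g)$ are semialgebraically path connected, hence definably connected. So $\operatorname{Ad}(G)$ is a union of some of them.

**Part (3).** Apply Theorem A to $(R,+)$. Left and right multiplications are $C^k$, and multiplication is $C^k$ near some point $(a,b)$. The identity
$$(a+u)(b+v)=ab+av+ub+uv$$
shows first that multiplication is $C^k$ near $(0,0)$, and then that it is $C^k$ everywhere.

Call the image of an admissible homomorphism $K^m\to(R,+)$ a *vector subgroup*. By Lemma 2 the homomorphism may be taken injective, and then $m$ is bounded by Lemma 1(b). A sum of two vector subgroups is a vector subgroup, and inclusions between vector subgroups are linear. So a vector subgroup $A$ of maximal dimension contains all the others. For $r\in R$, both $rA$ and $Ar$ are vector subgroups, so $A$ is an ideal. Its multiplication is $K$-bilinear by Lemma 2.

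Let $\mu(r)$ be the differential at $0$ of $y\mapsto ry$. The map $\mu$ is additive, and it is admissible by Lemma 4(b). So $\mu(R)$ is a linear space. For $y\in U$, Lemma 4(a) shows that $\mu(r)\mapsto ry$ is a well-defined admissible homomorphism $\mu(R)\to R$. Thus $Ry\subseteq A$. Symmetrically, $yR\subseteq A$.

(a) Take $0\ne y\in U$. Then $u=y^2$ is a nonzero element of $A$. The map $r\mapsto ur$ from $R$ to $A$ is injective. Its restriction to $A$ is linear, hence already surjective. So $R=A$. In the associative case, apply Frobenius' theorem over the real closed field $K$.

(b) We have $U=1\cdot U\subseteq A$, so $A$ is open. It is definably connected, being a continuous image of some $K^m$.

Now assume associativity and (S). Let $\nu(r)\in\operatorname{End}_K(A)$ be left multiplication by $r$. The map $\nu$ is admissible, so $\nu(A)\subseteq\nu(R)$ are linear spaces. By Lemma 1(c), $\nu$ has an admissible section over a box in $\nu(R)$. By Theorem A(2), on a smaller box this section takes values in one coset of the open subgroup $A$. Hence $\nu(A)$ has interior in $\nu(R)$, and so $\nu(A)=\nu(R)\ni\mathrm{id}$.

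Thus $A$ has a left identity, and symmetrically a right identity. They coincide; call this element $u$. For $r\in R$ we have $ur=uru=ru$. So $u$ is a central idempotent, and $R=A\times(1-u)R$. The second factor is discrete because $A$ is open. ∎

**Finite atlases do not exist in general.** By [FKMS], some noiseless expansion of the real field by a Cantor set defines an isomorphic copy of $(\mathbb R,+,\cdot,\mathbb N)$. This field has rank $0$, since otherwise Theorem B(3a) would make $\mathbb N$ itself definable. It is uncountable, so no finite atlas of definable embedded manifolds covers it.

## 5. Proof of Theorem C

Now $K=\mathbb R$. Theorem A makes every admissible group a real Lie group, possibly with uncountably many components. We use standard Lie theory and three published results.

- If $\lambda,\lambda'>1$ and $\log\lambda/\log\lambda'\notin\mathbb Q$, then $(\mathbb R,+,\cdot,\lambda^{\mathbb Z},\lambda'^{\mathbb Z})$ defines $\mathbb Z$ [H1].
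- The structure $\mathcal R_\lambda=(\mathbb R_{\rm an},\lambda^{\mathbb Z})$ is d-minimal for every $\lambda>1$ [M2, §3.4].
- If $E$ is the range of a sufficiently fast growing sequence, the expansion $\mathcal R_E$ of $\mathbb R_{\exp}$ by all subsets of all powers $E^n$ is d-minimal [FM].

Both $\mathcal R_\lambda$ and $\mathcal R_E$ define a discrete copy of every finitely generated abelian group.

Clearly (1) implies (2) and (3). We show that a connected admissible group satisfies (4), and that a group satisfying (4) has a copy in $\mathcal R_E$ or in some $\mathcal R_\lambda$.

**Lemma 5.** *Admissible subgroups of admissible groups are closed.*

*Proof.* The closure $\overline S$ of such a subgroup $S$ is definable, and it is a submanifold by Cartan's theorem. In a chart at $e$, it is locally the graph of a definable continuous map on a box. The points of $S$ correspond to a dense admissible subset of that box. By Lemma 1(a), $S$ has interior in $\overline S$, so $S=\overline S$. ∎

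### 5.1 The adjoint group

We first justify the existence of $\pi$. Let $\mathbf L$ be the Zariski closure of $H$, as an algebraic group over $\mathbb R$. By Chevalley's theorem, its derived group $\mathbf L'$ has the same Lie algebra as $[H,H]$. So $[H,H]=\mathbf L'(\mathbb R)^\circ$.

The group $(\mathbf L/\mathbf L')(\mathbb R)$ is algebraically a product of copies of $\mathbb R$, $\mathbb R^\times$, $\mathbb T$ and $\mathbb C^\times$. This gives a semialgebraic surjection $\pi_0:L\to P$ whose kernel is a finite extension of $[H,H]$. The finite cover $L/[H,H]\to P$ is equivalent to a cover $\iota:P\to P$ given by an isogeny of $\mathbb T^c$. The resulting lift $\pi:L\to P$ has kernel $[H,H]$. It is semialgebraic, since its graph is the identity component of $\{(l,p):\pi_0(l)=\iota(p)\}$.

Put $W=\pi(H)=\exp\mathfrak w$, so that $H=\pi^{-1}(W)$. The next argument adapts Miller's analysis of linear trajectories [M3].

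**Lemma 6.** *If $H$ is admissible, then (I) or (II) holds. Conversely, $H$ is definable in $\mathcal R_E$ under (I), and in $\mathcal R_\lambda$ with $\lambda=e^{2\pi/\omega}$ under (II).*

*Proof.* Suppose $H$ is admissible. Then $W$ is closed by Lemma 5. The group $W\cap\mathbb T^c$ is the maximal compact subgroup of the connected abelian Lie group $W$, so it is a subtorus. After automorphisms of $\mathbb T^c$ and $\mathbb R^a$, this subtorus and $\mathfrak w\cap\mathbb R^a$ are coordinate factors of $P$. These automorphisms preserve (I) and (II). Splitting off the two factors, we may assume that both are trivial.

Suppose $(x,0,z)\in\mathfrak w$ is nonzero. Then $x\neq0$ and some $z_j\ne0$. The only point of $W$ above $(tx,1)$ is $(tx,1,e^{itz})$. So $t\mapsto e^{itz_j}$ is definable, and its kernel defines $\mathbb Z$. This is impossible.

Hence $\mathfrak w$ projects isomorphically onto some $s$ of the coordinates of $\mathbb R^b$, and $W$ is the graph of a definable homomorphism on $\mathbb R_{>0}^s$. Lift the standard basis of $\mathbb R^s$ to $\mathfrak w$. For each basis vector $(x,y,z)$, the map
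$$t\mapsto(x\log t,\ t^y,\ t^{iz}),\qquad t>0,$$
is definable. If $z=0$ for all basis vectors, then (I) holds.

Otherwise, let $\omega$ be the absolute value of one nonzero coordinate $z_j$, and put $\lambda=e^{2\pi/\omega}$. Then $\lambda^{\mathbb Z}$ is definable, as the kernel of $t\mapsto t^{i\omega}$. Consider any basis vector. We must have $x=0$, since $\log$ and $\lambda^{\mathbb Z}$ together define $\mathbb Z$. The groups $\lambda^{y_j\mathbb Z}$, and $e^{2\pi\mathbb Z/z_j}$ for $z_j\neq0$, are definable. By [H1], $y_j\in\mathbb Q$ and $z_j\in\omega\mathbb Q$. So (II) holds.

Conversely, under (I), $W$ is the product of a group definable in $\mathbb R_{\exp}$ and a subtorus. Under (II), it is a product of a vector space and finitely many groups $\{(0,t^y,t^{i\omega z}):t>0\}$ with $y,z$ integral. The map $t\mapsto t^{i\omega}$ is definable in $\mathcal R_\lambda$, since it is analytic on $[1,\lambda]$ and invariant under $\lambda^{\mathbb Z}$. ∎

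### 5.2 A linear central extension

In both directions of the proof, $H$ is now closed, by Lemmas 4(b), 5 and 6.

Let $\mathfrak z$ be the center of $\mathfrak g$, and put $\mathfrak c=\mathfrak z\cap[\mathfrak g,\mathfrak g]$. Choose linear complements
$$\mathfrak z=\mathfrak c\oplus\mathfrak z',\qquad \mathfrak g=\mathfrak g_1\oplus\mathfrak z',\qquad \mathfrak g_1\supseteq[\mathfrak g,\mathfrak g].$$
Then $\mathfrak g_1$ is an ideal with center $\mathfrak c$. The groups $H$ and $L$ preserve $\mathfrak g_1$ and fix $\mathfrak z'$ pointwise, so we regard them as subgroups of $\operatorname{GL}(\mathfrak g_1)$.

Let $\mathfrak r$ be the radical of $\mathfrak g_1$, and put
$$\mathfrak n=[\mathfrak g_1,\mathfrak r]=[\mathfrak g_1,\mathfrak g_1]\cap\mathfrak r\ \supseteq\ \mathfrak c.$$
Recall that $\mathfrak n$ acts nilpotently in every finite-dimensional representation of $\mathfrak g_1$.

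**Lemma 7.** *There is a connected semialgebraic linear group $\widehat M$ whose Lie algebra contains $\mathfrak g_1$ as an ideal, such that the adjoint action on $\mathfrak g_1$ gives a central extension*
$$1\to\exp\mathfrak c\to\widehat M\xrightarrow{\ \rho\ }L\to1.$$

*Proof.* By Ado's theorem, realize $\mathfrak g_1$ as a matrix Lie algebra. Let $\mathbf M_0$ be the Zariski closure of the corresponding connected group. It normalizes $\mathfrak g_1$. Its action on $\mathfrak g_1$ has image $\mathbf L$, and the kernel is the center of $\mathbf M_0$.

This center is the product of its semisimple part $\mathbf Z_s$ and its unipotent part, which is a vector group containing $\exp\mathfrak c$. Choose a complement $\mathbf V$ to $\exp\mathfrak c$ in the unipotent part, and put $\mathbf M=\mathbf M_0/(\mathbf Z_s\times\mathbf V)$. The algebra $\mathfrak g_1$ meets the Lie algebra of the center exactly in $\mathfrak c$, so it still embeds in the Lie algebra of $\mathbf M$. Take $\widehat M=\mathbf M(\mathbb R)^\circ$. ∎

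Put $M=\rho^{-1}(H)$. This is a closed connected subgroup with Lie algebra $\mathfrak g_1$. Let $p:\widetilde M\to M$ be its universal cover, and let $\theta:\widetilde M\to G$ integrate the inclusion $\mathfrak g_1\to\mathfrak g$. Then $\operatorname{Ad}\circ\,\theta=\rho\circ p$.

### 5.3 Necessity of (4)

Let $G$ be admissible and connected. By Lemmas 4(b) and 6, (I) or (II) holds. The remaining condition comes from the next lemma.

**Lemma 8.** *The map $\exp_G:\mathfrak n\to G$ is admissible.*

*Proof.* Let $\widetilde R$ be the radical of $\widetilde M$. The group $N=[\widetilde M,\widetilde R]$ is closed, simply connected and nilpotent, with Lie algebra $\mathfrak n$. Consider the finite descending chain of closed connected normal subgroups
$$N_0=N,\qquad N_1=[\widetilde M,N],\qquad N_j=\gamma_j(N)\quad(j\ge2),$$
where $\gamma_1(N)=N$ and $\gamma_{j+1}(N)=[N,\gamma_j(N)]$. Each $N_j/N_{j+1}$ is a vector group. It is generated by the images of the following maps, which are continuous homomorphisms modulo $N_{j+1}$:

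- for $j=0$, the maps $m\mapsto[m,r]$ on $\widetilde M$, with $r\in\widetilde R$ fixed;
- for $j=1$, the maps $u\mapsto[m,u]$ on $N$, with $m\in\widetilde M$ fixed;
- for $j\ge2$, the maps $u\mapsto[u,v]$ on $N$, with $v\in\gamma_{j-1}(N)$ fixed.

Each image is a linear subspace, so finitely many of these maps suffice. Descending the chain, we find an integer $\ell$ and a finite set $F\subseteq\widetilde R$ such that $N$ is exactly the set of products of $\ell$ commutators $[m,x]$ with $m\in\widetilde M$ and $x\in N\cup F$.

The exponential map $\exp_M$ is polynomial and injective on $\mathfrak n$, since $\mathfrak n$ consists of nilpotent matrices. So $p$ is injective on $N$, and $X=\rho p(N\cup F)$ is semialgebraic.

Both $M$ and $G$ are central extensions of $H$, so a commutator in either group depends only on the images of its entries in $H$. Therefore $\{(p(u),\theta(u)):u\in N\}$ is the set of products of $\ell$ pairs $([m,m'],[g,g'])$, where
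$$m,m'\in M,\quad g,g'\in G,\quad \rho(m)=\operatorname{Ad}g,\quad \rho(m')=\operatorname{Ad}g'\in X.$$
This set is admissible. It is the graph of the map $\exp_Mv\mapsto\exp_Gv$ for $v\in\mathfrak n$, which proves the lemma. ∎

Suppose a nonzero $v\in[\mathfrak g,\mathfrak g]$ is tangent to a central torus. Then $v\in\mathfrak c\subseteq\mathfrak n$, so $t\mapsto\exp_G(tv)$ is admissible. Its image is closed by Lemma 5 and lies in a torus, so it is a circle. Its kernel is then an infinite cyclic definable subgroup of $\mathbb R$, which defines $\mathbb Z$. This contradiction proves (4).

### 5.4 Sufficiency of (4)

Assume (4). By Lemma 6, $H$ is definable in a structure $\mathcal R$ that is either $\mathcal R_E$ or some $\mathcal R_\lambda$. We present $G$ as a central extension of $H$ with a definable cocycle. The treatment of the discrete part follows the idea of [HPP, §8].

*The center.* Let $Z=\ker\operatorname{Ad}$ be the center of $G$. The group $D=Z/Z^\circ$ is a quotient of $\pi_1(H)$, so it is finitely generated. Since $Z^\circ$ is divisible, $Z\cong Z^\circ\times D$. By (4), $\mathfrak c$ meets the Lie algebra of the maximal torus of $Z^\circ$ trivially. So there is a Lie isomorphism
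$$Z\cong\mathfrak c\times\mathbb R^{n_1}\times\mathbb T^{n_2}\times D$$
under which $\exp_G|_{\mathfrak c}$ is the inclusion of the first factor. We use it to regard $Z$ and $\exp_G|_{\mathfrak c}$ as definable in $\mathcal R$.

*A cover.* The quotient $\widehat M/M\cong L/H$ is a connected abelian Lie group. Its $\pi_2$ vanishes and its $\pi_1$ is free abelian. The homotopy exact sequence therefore gives $\pi_1(\widehat M)=\pi_1(M)\oplus\Lambda'$ for some subgroup $\Lambda'$.

Let $p':M'\to\widehat M$ be the covering group corresponding to $\Lambda'$, and let $\Lambda=\ker p'$. The preimage of $M$ in $M'$ is connected and simply connected. We identify it with $\widetilde M$.

*The cocycle.* Choose a semialgebraic section $s_0:L\to\widehat M$ of $\rho$, and partition $L$ into finitely many semialgebraic cells on which $s_0$ is continuous. Cells are simply connected, so $s_0$ lifts to a map $s:L\to M'$ that is continuous on each cell. We can write
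$$s(x)s(y)s(xy)^{-1}=\exp_{M'}(\xi(x,y))\,\delta(x,y),$$
where $\xi:L^2\to\mathfrak c$ is semialgebraic and $\delta$ takes values in $\Lambda$.

Partition $L^2$ into finitely many semialgebraic cells on which $s(x)$, $s(y)$, $s(xy)$ and $\xi(x,y)$ are continuous. Since $\Lambda$ is discrete, $\delta$ is constant on each cell.

The map $\theta\circ s|_H$ is a section of $\operatorname{Ad}:G\to H$. Its cocycle is
$$\kappa(x,y)=\exp_G(\xi(x,y))\,\theta(\delta(x,y))\in Z,$$
which is definable in $\mathcal R$. So the set $G^*=H\times Z$, with multiplication
$$(x,z)(y,z')=(xy,\ zz'\kappa(x,y)),$$
is a definable group. The map $(x,z)\mapsto\theta(s(x))z$ is a group isomorphism $G^*\to G$.

This map is Borel for the ambient topology. By Theorem A(3), it is Borel on a nonempty open subset of the Lie group $G^*$, and hence it is continuous. Finally, $G^*$ has dimension $\dim H+\dim Z=\dim G$. A continuous bijective homomorphism between Lie groups of equal dimension is a Lie isomorphism. This proves (1). ∎

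**Example.** For $\omega>0$, let $G_\omega=\mathbb C\rtimes\mathbb R$, where $t$ acts by $e^{(1+i\omega)t}$. This group is centerless, with $P=\mathbb R_{>0}\times\mathbb T$ and $\mathfrak w=\mathbb R(1,\omega)$. So it has a d-minimal copy, although by [COP] it has no o-minimal one. By Theorem C, $G_\omega\times G_{\omega'}$ has a d-minimal or noiseless copy if and only if $\omega/\omega'\in\mathbb Q$. Thus the class in Theorem C, unlike its o-minimal counterpart, is not closed under direct products.
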